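\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vc}{vec}

\begin{document}

\title{Coherence Bounds for Group Fourier Frames from Two Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tight frame has low coherence when each of its inner product values is repeated many times. Thill and Hassibi produced such frames by using a group of automorphisms to select rows of a group Fourier matrix. They proved one coherence bound for arbitrary finite groups and, by a separate and much longer argument, two sharper bounds for finite fields.

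We give short proofs of all three bounds, with the same constants and no additional hypotheses. The two finite field bounds follow from the first two moments of the inner products and the Cauchy--Schwarz inequality. The proof needs neither the cyclotomic numbers of the original argument nor the multiplicative characters and Gauss sums of the standard one. The same inequality sharpens the bound for arbitrary groups, and extends both finite field bounds to fixed-point-free automorphism groups of any finite abelian group.
\end{abstract}

\section{Introduction:\\ Coherence and Tight Frames}
\label{sec:intro}

Let $f_1, \dots, f_n$ be unit vectors in $\C^D$, with $n \ge 2$, and write $\langle f, f' \rangle = f^* f'$. The vectors form a \textit{frame} if they span $\C^D$. The frame is \textit{tight} if the matrix $\M = [f_1, \dots, f_n]$ satisfies $\M \M^* = \frac{n}{D} \mathbf{I}$, in which case
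\begin{align}
\sum_{j = 1}^n |\langle f_i, f_j \rangle|^2 = f_i^* \M \M^* f_i = \frac{n}{D} \qquad \text{for every } i. \label{eqn:energy}
\end{align}
The \textit{coherence} of the frame is $\mu := \max_{i \ne j} |\langle f_i, f_j \rangle|$. Welch \cite{Welch} showed that it is never smaller than
\begin{align}
\mu_W := \sqrt{\frac{n - D}{D(n-1)}}, \label{eqn:welch}
\end{align}
and a basic goal of frame design is to come close to this value with an explicit construction.

Thill and Hassibi \cite{TH}, extending their work on groups of prime order \cite{THprime}, build frames from the images of an irreducible representation under a group of automorphisms. Their main result comes in two parts. The first \cite[Theorem 7]{TH} applies to every finite group and bounds $\mu/\mu_W$ in terms of the smallest orbit size. The second and harder part \cite[Theorem 8]{TH} treats the additive group of a finite field, where it gives a better bound, with a further improvement when the characteristic and the dimension are odd. Its proof takes an appendix of seven lemmas, in which cyclotomic numbers (there called translation degrees) are used to find the magnitudes of the discrete Fourier transform of the inner products. The odd case then requires a maximization over the unknown phases.

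The shortest earlier route we know to the finite field bounds comes from number theory. Up to scaling, the inner products are Gaussian periods and their Fourier coefficients are Gauss sums. One expands a period in multiplicative characters, proves that each nontrivial Gauss sum has modulus $\sqrt{n}$, and applies the triangle inequality. This argument is recalled by Kurlberg \cite[Section 1]{Kurlberg}, and Ding and Yang \cite[Section III]{DingYang} use it to obtain an estimate of the form (\ref{eqn:disc}) below for the periods attached to irreducible cyclic codes. To reach the odd case in this way, one must also work out how Gauss sums behave under conjugation and sort the characters by their value at $-1$. There is a cheaper standard argument, which combines Parseval's identity with the repetition of each value along a coset (see \cite[Section 4]{Kurlberg} and \cite[Lemma 2]{TH}), but it gives a weaker constant.

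Our observation is that the cheaper argument gives exactly the bounds of \cite{TH} once the mean is subtracted, so that the Gauss sums can be dropped altogether. The ingredients are classical. The moments of Gaussian periods are in Storer's book \cite{Storer} and are restated in \cite[Section II]{DingYang}. The inequality we apply to them is the Laguerre--Samuelson inequality \cite{Samuelson} for a repeated value, a form of Cantelli's inequality, which Wolkowicz and Styan \cite{WolkowiczStyan} used to bound eigenvalues by traces. What we contribute is the derivation of the coherence bounds from these ingredients, including the bound for odd dimension.

We prove the inequality in Section \ref{sec:repeated}. In Section \ref{sec:groups} we prove the theorem for arbitrary groups, quoting only Schur's orthogonality relations. In Section \ref{sec:fields} we prove the finite field theorem, and then show that the field structure can be removed. The finite field proof depends on Lemma \ref{lem:main} alone and can be read without Section \ref{sec:groups}. Throughout, we set
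\[
N := n - 1.
\]

\section{Bounding a Repeated Inner Product}
\label{sec:repeated}

Equation (\ref{eqn:energy}) fixes the sum of the squared magnitudes in a row of the Gram matrix, so a value which occurs many times in that row must be small. If the frame vectors add up to zero, then we know the sum of the row as well. The following lemma uses both facts.

\begin{lemma}
\label{lem:main}
Let $X$ be a set of size $n$ with a distinguished point $e$, let $D > 0$, and suppose that $u : X \to \C$ satisfies
\begin{align}
u(e) = 1, \qquad \sum_{x \in X} u(x) = 0, \qquad \sum_{x \in X} |u(x)|^2 = \frac{n}{D}.
\end{align}
If $u$ takes the value $v$ on a set $S \subseteq X \setminus \{e\}$ of size $s \ge 1$, then
\begin{align}
|1 + N v|^2 \le n \left( \frac{N}{s} - 1 \right) \left( \frac{N}{D} - 1 \right). \label{eqn:main}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $\E$ denote the average over the $N$ points of $X \setminus \{e\}$, so that $N \E[u] = -1$ and $N \E[|u|^2] = \frac{n}{D} - 1$. Put $y = 1 + Nu$ and $t = \frac{N}{s} \mathbf{1}_S - 1$, where $\mathbf{1}_S$ is the indicator function of $S$. Then $\E[y] = 0$, and
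\begin{align*}
\E[ty] &= 1 + Nv, \qquad \E[t^2] = \frac{N}{s} - 1, \\
\E[|y|^2] &= 1 - 2 + N \left( \frac{n}{D} - 1 \right) = n \left( \frac{N}{D} - 1 \right).
\end{align*}
Thus (\ref{eqn:main}) is the Cauchy--Schwarz inequality $|\E[ty]|^2 \le \E[t^2] \, \E[|y|^2]$.
\end{IEEEproof}

\section{Tight Group Frames from Automorphism Subgroups}
\label{sec:groups}

Let $G$ be a finite group of size $n$. Schur's orthogonality relations \cite[Section 2.2]{Serre} say the following. Suppose $\rho$ and $\rho'$ are irreducible unitary matrix representations of $G$ which are either identical or inequivalent, and $\rho$ has degree $d$. Then
\begin{align}
\sum_{g \in G} \rho(g)_{ij} \, \overline{\rho'(g)_{k \ell}} =
\begin{cases} n/d & \text{if } \rho = \rho' \text{ and } (i,j) = (k, \ell), \\ 0 & \text{otherwise.} \end{cases} \label{eqn:schur}
\end{align}
We write $\vc(B)$ for the column vector listing the entries of a matrix $B$, and we multiply automorphisms by composition.

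\begin{theorem}[{\cite[Theorem 7]{TH}}]
\label{thm:group}
Let $G$ be a group of size $n \ge 2$, and $\rho$ an irreducible unitary representation of degree $d$ with character $\chi$. Suppose that
\begin{itemize}
\item $H$ is a subgroup of $\Aut(G)$ with $n_o$ orbits on $G$,
\item $K = \{\sigma \in H : \chi \circ \sigma = \chi\}$,
\item $A \le H$ has size $m$ and satisfies $A \cap K = 1$,
\item $L := KA$ is a subgroup of $H$, of index $n_c$,
\item $s$ is the smallest size of an orbit $Lg$ with $g \ne 1$.
\end{itemize}
Then the vectors
\begin{align}
f_g = \frac{1}{\sqrt{md}} \big[ \vc \rho(a(g)) \big]_{a \in A}, \qquad g \in G, \label{eqn:groupframe}
\end{align}
form a unit-norm tight frame in dimension $D = md^2$. The inner products $\langle f_g, f_{g'} \rangle$ with $g \ne g'$ take at most $n_c(n_o - 1)$ values, and
\begin{align}
\mu \le \sqrt{\frac{n-1}{s}} \, \mu_W. \label{eqn:groupbound}
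\end{align}
\end{theorem}

\begin{IEEEproof}
Each $\rho \circ a$ is irreducible, since it has the same image as $\rho$. These $m$ representations are inequivalent, since $\chi \circ a = \chi \circ b$ forces $ab^{-1} \in A \cap K$. So (\ref{eqn:schur}) gives $\M \M^* = \frac{n}{D} \mathbf{I}$.

As $\rho$ is unitary, $\langle f_g, f_{g'} \rangle = c(g^{-1} g')$, where
\begin{align}
c(g) := \frac{1}{md} \sum_{a \in A} \chi(a(g)) = \frac{1}{|L| d} \sum_{\sigma \in L} \chi(\sigma(g)). \label{eqn:average}
\end{align}
The second equality holds because each $\sigma \in L$ is uniquely a product $ka$, and $\chi \circ ka = \chi \circ a$. We have $c(1) = 1$, so the $f_g$ have unit norm. Being an average over the group $L$, the function $c$ is constant on $L$-orbits. Since $H$ is a union of $n_c$ right cosets of $L$, each of the $n_o - 1$ nonidentity $H$-orbits contains at most $n_c$ orbits of $L$. This bounds the number of values.

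Finally, for $g \ne 1$, equation (\ref{eqn:energy}) gives $s |c(g)|^2 \le \frac{n}{D} - 1 = (n-1) \mu_W^2$.
\end{IEEEproof}

\noindent
\textit{Remark:} In \cite{TH}, $s$ is written as the minimum of $|KAh_i(g_j)|$ over right coset representatives $h_i$ of $L$ and representatives $g_j \ne 1$ of the $H$-orbits. These sets are the nonidentity $L$-orbits, possibly listed with repetition, so the two definitions agree. The formula for $\mu_W$ is printed there with $md$ in place of the dimension $md^2$. Since (\ref{eqn:welch}) decreases with $D$, our statement implies that version too.

The last step of this proof is the same as in \cite{TH}. The saving lies in the first two steps: (\ref{eqn:schur}) replaces the classification of tight group frames, and (\ref{eqn:average}) replaces the coset calculations of \cite[Lemmas 5 and 6]{TH}. The invariance of such orbit sums is familiar from the theory of supercharacters \cite{DiaconisIsaacs, Brumbaugh}.

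So far we have not used the sum of the inner products. Taking it into account gives a refinement for every group.

\begin{corollary}
\label{cor:group}
If $\rho$ is nontrivial in Theorem \ref{thm:group}, then
\begin{align}
\mu \le \frac{1}{N} \left( 1 + \sqrt{n \left( \frac{N}{s} - 1 \right) \left( \frac{N}{D} - 1 \right)} \right) \le \sqrt{\frac{N}{s}} \, \mu_W.
\end{align}
\end{corollary}

\begin{IEEEproof}
Taking $\rho'$ trivial in (\ref{eqn:schur}) shows that $\sum_g c(g) = 0$. Each value $c(g)$ with $g \ne 1$ occurs on at least $s$ nonidentity elements, so Lemma \ref{lem:main} gives the first inequality. The second is $(1 + \sqrt{PQ})^2 \le (1+P)(1+Q)$ for the nonnegative numbers $P = \frac{N}{s} - 1$ and $Q = n(\frac{N}{D} - 1) = N^2 \mu_W^2 - 1$.
\end{IEEEproof}

\section{Frames from Finite Fields}
\label{sec:fields}

\subsection{The Two Sharper Bounds}

Now let $n = p^r$ with $p$ prime, and let $A$ be the subgroup of $\F_n^\times$ of size $m$, where $m$ divides $n - 1$. Put $\psi(x) = e^{2 \pi i \Tr(x)/p}$, where $\Tr(x) = x + x^p + \dots + x^{p^{r-1}} \in \F_p$. The frame in question is
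\begin{align}
f_x = \frac{1}{\sqrt{m}} \big[ \psi(ax) \big]_{a \in A} \in \C^m, \qquad x \in \F_n. \label{eqn:fieldframe}
\end{align}
This is (\ref{eqn:groupframe}) with $G = (\F_n, +)$, $\rho = \psi$, $H = \F_n^\times$ and $K = 1$.

The trace is additive, and it is not identically zero because its degree is less than $n$. Hence $\psi$ is a nontrivial character of the additive group, and
\begin{align}
\sum_{x \in \F_n} \psi(bx) = \begin{cases} n & \text{if } b = 0, \\ 0 & \text{if } b \ne 0. \end{cases} \label{eqn:orth}
\end{align}
This is the only character sum we need.

\begin{theorem}[{\cite[Theorem 8]{TH}}]
\label{thm:field}
Set $\kappa = \frac{n-1}{m}$ and $\beta = \sqrt{\frac{1}{m} \left( \kappa + \frac{1}{m} \right)}$. The frame (\ref{eqn:fieldframe}) has coherence
\begin{align}
\mu \le \frac{1}{\kappa} \left( (\kappa - 1) \beta + \frac{1}{m} \right). \label{eqn:bound1}
\end{align}
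When $p$ and $m$ are both odd, this improves to
\begin{align}
\mu \le \frac{1}{\kappa} \sqrt{ \left( \frac{1}{m} + \left( \frac{\kappa}{2} - 1 \right) \beta \right)^2 + \left( \frac{\kappa}{2} \right)^2 \beta^2 }. \label{eqn:bound2}
\end{align}
\end{theorem}

\begin{IEEEproof}
Note that $N = \kappa m$ and $\sqrt{n} = \beta m$. We have $\langle f_x, f_{x'} \rangle = c(x' - x)$, where $c(x) = \frac{1}{m} \sum_{a \in A} \psi(ax)$ and $c(0) = 1$. Expanding and using (\ref{eqn:orth}) gives
\begin{align}
\sum_x c(x) = 0, \qquad \sum_x |c(x)|^2 = \frac{n}{m}, \qquad \sum_x c(x)^2 = \frac{n}{m^2} \, |A \cap (-A)|. \label{eqn:moments}
\end{align}
Fix $z \ne 0$. The function $c$ is constant on the $m$ points of $zA$, so Lemma \ref{lem:main} with $e = 0$ and $s = D = m$ yields
\begin{align}
|1 + N c(z)| \le (\kappa - 1) \sqrt{n}. \label{eqn:disc}
\end{align}
Hence $N |c(z)| \le 1 + (\kappa - 1) \sqrt{n}$, which is (\ref{eqn:bound1}).

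Suppose that $p$ and $m$ are odd. Then $(-1)^m \ne 1$, so $-1 \notin A$ and the cosets $A$ and $-A$ are disjoint. The third sum in (\ref{eqn:moments}) vanishes, and comparing its real part with the second sum gives
\[
\sum_x (\re c(x))^2 = \sum_x (\im c(x))^2 = \frac{n}{2m}.
\]
Since $c(-x) = \overline{c(x)}$, both $\re c$ and $|\im c|$ are constant on the $2m$ points of $zA \cup (-zA)$. Lemma \ref{lem:main} with $u = \re c$ and $s = D = 2m$ therefore gives $|1 + N \re c(z)| \le (\frac{\kappa}{2} - 1) \sqrt{n}$. For the imaginary part we simply have $2m (\im c(z))^2 \le \frac{n}{2m}$. Thus
\begin{align}
|\re c(z)| \le \frac{1}{\kappa} \left( \frac{1}{m} + \left( \frac{\kappa}{2} - 1 \right) \beta \right), \qquad |\im c(z)| \le \frac{\beta}{2}. \label{eqn:rectangle}
\end{align}
Squaring and adding proves (\ref{eqn:bound2}).
\end{IEEEproof}

\noindent
\textit{Remark:} The two bounds in (\ref{eqn:rectangle}) add up to the right side of (\ref{eqn:bound1}), so (\ref{eqn:bound2}) is indeed the smaller bound. Each of (\ref{eqn:bound1}) and (\ref{eqn:bound2}) can hold with equality. For $n = 16$ and $m = 5$, the four primitive fifth roots of unity have trace $1$ while $\Tr(1) = 0$, so $|c(1)| = \frac{3}{5}$, which is the right side of (\ref{eqn:bound1}). For $\kappa = 2$, the right side of (\ref{eqn:bound2}) equals $\mu_W$, and we recover the optimality of the frames built from Paley difference sets \cite{Xia, DingFeng}.

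\subsection{Removing the Field Structure}

The proof above never uses the fact that $\F_n^\times$ is cyclic, or even that it is commutative. It therefore applies more widely.

\begin{corollary}
\label{cor:nofield}
Let $G$ be an additive abelian group of size $n \ge 2$, and $\psi$ a nontrivial degree-one character of $G$. Let $A \le \Aut(G)$ have size $m$, and suppose that no nonidentity element of $A$ fixes a nonzero element of $G$. Then the vectors $\frac{1}{\sqrt{m}} [\psi(a(x))]_{a \in A}$, $x \in G$, satisfy (\ref{eqn:bound1}). If $n$ and $m$ are odd, they also satisfy (\ref{eqn:bound2}).
\end{corollary}

\begin{IEEEproof}
For distinct $a, b \in A$, the endomorphism $a - b$ has trivial kernel, so it is a bijection of $G$. Together with $\sum_x \psi(x) = 0$, this gives the first two identities in (\ref{eqn:moments}), and it shows that $|Az| = m$ for $z \ne 0$.

Now let $n$ and $m$ be odd, and take any $a, b \in A$. If $a(x) = -b(x)$, then $x = (b^{-1} a)^m (x) = -x$, so $x = 0$. Hence $a + b$ is a bijection as well. It follows that $\sum_x c(x)^2 = 0$, and that $Az$ and $-Az$ are disjoint for $z \ne 0$. The proof of Theorem \ref{thm:field} now applies with the orbit $Az$ in place of the coset $zA$.
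\end{IEEEproof}

For example, $A$ may be the quaternion group of size $8$ acting on $G = (\F_5)^2$, generated by $\left[ \begin{smallmatrix} 2 & 0 \\ 0 & 3 \end{smallmatrix} \right]$ and $\left[ \begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix} \right]$. Each nonidentity element either equals $-\mathbf{I}$ or squares to $-\mathbf{I}$, so it fixes no nonzero vector. Being nonabelian, this group is not contained in the multiplicative group of any field.

\section{Conclusion}

We have shown that the coherence bounds of \cite[Theorems 7 and 8]{TH} depend only on the first two moments of the inner products and on how often each value is repeated. The second moment gives the bound for arbitrary groups. Subtracting the mean gives the first finite field bound, and treating the real and imaginary parts separately gives the second. Gauss sums remain the natural tool for evaluating individual inner products exactly, but they are not needed for these bounds.

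\end{document}
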